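\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ind}{ind}
\newcommand{\bG}{\bar G}
\newcommand{\bB}{\bar B}
\newcommand{\bA}{\bar A}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bD}{\bar\Delta}
\newcommand{\tw}{^{(1)}}

\newtheorem{Lemma}      {Lemma}[section]
\newtheorem{Theorem}    [Lemma]{Theorem}
\newtheorem{Corollary}  [Lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius twists and indecomposable Specht modules]
{Frobenius twists and indecomposable Specht modules in quantum characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20C08, 20C20, 20C30, 20G43}
\keywords{Specht module, endomorphism ring, Schur functor, Frobenius kernel}

\begin{abstract}
Dodge and Fayers asked whether a decomposable Specht module for a symmetric group must be labelled by a $2$-quotient separated partition. We show that it must, whenever the partition is obtained by placing arbitrary distinct rows above a $2$-restricted partition whose Specht module is irreducible. The theorem holds for the Hecke algebra at $q=-1$ over every field. In characteristic $0$ it applies whenever each positive integer below the largest repeated part has odd multiplicity. There is no bound on the size or the number of the repeated parts.

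The main step is to compute the image of such a Specht module under the inverse Schur functor, for a general linear group of suitable small rank. This image is an induced module tensored with the Frobenius twist of another. The first factor records the parts of odd multiplicity, and the second records the pairs of equal parts.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $p\geq0$, and let $H_d$ be the Hecke algebra over $F$ of the symmetric group $\Sigma_d$, with parameter $q=-1$. If $p=2$ then $H_d=F\Sigma_d$. For a partition $\lambda$ of $d$ we write $\lambda'$ for the conjugate partition, $S^\lambda$ for the Specht module and $M^\lambda$ for the permutation module. (See \cite{James} and \cite{DJ} for definitions.)

In odd characteristic a Specht module for $\Sigma_d$ has only scalar endomorphisms \cite[13.17]{James}. Ellers and Murray \cite{EM} went on to determine the endomorphism ring of its restriction to $\Sigma_{d-1}$. They noted that their results fail for $p=2$, where even the blocks of that ring are unknown. The obstacle appears before one restricts: if $\lambda$ has a repeated part then $S^\lambda$ may decompose, and no general criterion is known.

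Murphy \cite{Murphy} and Speyer \cite{Speyer} settled the case of hooks. Dodge and Fayers \cite{DF} found decomposable modules of shape $(a,3,1^b)$, and Donkin and Geranios \cite{DG} found others of shape $(a,k,k-1,\ldots,2,1^b)$. Call $\lambda$ {\em $2$-quotient separated} if, in its display on an abacus with two runners, the last bead of one runner comes before the first gap of the other. Dodge and Fayers observed that all known examples have this property, and asked whether it is necessary. For symmetric groups the question is open. For $p=0$, Bessenrodt, Bowman and Sutton \cite{BBS} decomposed the Specht modules of a large class of separated partitions, and also found two infinite families of decomposable modules whose labels are not separated. So a positive answer that is uniform in $p$ needs some hypothesis on $\lambda$.

Less is known about indecomposability. Geranios and Higgins \cite{GH} proved for $p=2$ that $\End(S^\lambda)=F$ when $\lambda=(a,k,k-1,\ldots,2,1^b)$ and $a-k-b$ is odd. Hemmer \cite{Hemmer} proved for $p=2$ that only hooks can give a trivial summand. In the families of \cite{Murphy,DF,DG,GH} the only repeated part is $1$. Our aim is to treat partitions with arbitrarily many repeated parts, of arbitrary size.

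Let $\lambda$ have a repeated part. Let $n$ be its largest repeated part, let $m$ be the number of parts greater than $n$, and put $N=m+n$. Delete pairs of equal parts from $\lambda$ for as long as possible, and call the result $\sigma$. Then
$$
\lambda'=\sigma'+2\delta
$$
for a partition $\delta$ with $n$ parts. We call $\lambda$ {\em admissible} if:
\begin{enumerate}
\item[(A1)] each of $1,\ldots,n-1$ occurs an odd number of times in $\lambda$;
\item[(A2)] if $p>0$, then the hook lengths in any one column of $[\delta]$ all have the same $p$-adic valuation.
\end{enumerate}
By \cite[Theorem 4.15]{JM}, these conditions say that the parts of $\lambda$ of size at most $n$ form a $2$-restricted partition with irreducible Specht module. Nothing is assumed about the $m$ larger parts. For admissible $\lambda$ we regard $\sigma$ as the $N$-tuple
\begin{equation}\label{E:sigma}
\sigma=(\lambda_1,\ldots,\lambda_m,\;n-1+\epsilon,\;\ldots,\;1+\epsilon,\;\epsilon),
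\end{equation}
where $\epsilon\in\{0,1\}$ has the parity of the multiplicity of $n$ in $\lambda$.

\begin{Theorem}\label{T:main}
Let $F$ be any field and let $\lambda$ be admissible. If $\sigma_i-\sigma_{i+1}$ is even for some $i$ with $1\leq i<N$, then $S^\lambda$ is indecomposable. Otherwise $\lambda$ is $2$-quotient separated.
\end{Theorem}

So the question of Dodge and Fayers has a positive answer for all admissible partitions. The same holds for their conjugates, as $S^{\lambda'}$ is dual to $S^\lambda$. In characteristic $0$ condition (A2) is empty, and we get:

\begin{Corollary}
Let $p=0$. Suppose that every positive integer less than the largest repeated part of $\lambda$ occurs in $\lambda$ an odd number of times. If $S^\lambda$ is decomposable then $\lambda$ is $2$-quotient separated.
\end{Corollary}

For an example in the symmetric groups, let $p=2$ and
$$
\lambda=(\lambda_1,\ldots,\lambda_m,n^3,(n-1)^3,\ldots,1^3),\qquad\lambda_1>\cdots>\lambda_m>n.
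$$
Then $\delta=(n,\ldots,2,1)$ has only odd hook lengths, so $\lambda$ is admissible. Thus $S^\lambda$ is indecomposable as soon as one of $\lambda_1-\lambda_2,\ldots,\lambda_{m-1}-\lambda_m,\lambda_m-n$ is even.

The proof does not compute $\End(S^\lambda)$. Instead we pass to the quantum general linear group $G(N)$, which is just ${\rm GL}_N$ when $p=2$. Let $g_N$ be the inverse Schur functor followed by truncation to $G(N)$. Write $\nabla$ and $\bn$ for the induced modules of $G(N)$ and of the classical group ${\rm GL}_N$, and $Z\tw$ for the Frobenius twist of a ${\rm GL}_N$-module $Z$. Our second goal is the following description, from which Theorem \ref{T:main} will be deduced.

\begin{Theorem}\label{T:twist}
If $\lambda$ is admissible then
$$
g_N(S^\lambda)\cong\nabla(\sigma)\otimes\bn(\delta)\tw,
$$
and $g_N$ does not annihilate any non-zero submodule of $S^\lambda$.
\end{Theorem}

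In particular this gives $\dim\Hom_{H_d}(S^\lambda,M^\alpha)$ for every composition $\alpha$ with at most $N$ parts, in a range where James's semistandard basis theorem fails. The inverse Schur functor was applied to Specht modules in characteristic $2$ by McDowell \cite{McDowell} and in \cite{GH}. The use of Steinberg's tensor product theorem to decompose Specht modules goes back to \cite{DG}.

To finish the proof we show in Section \ref{S:kernel} that $\nabla(\sigma)$ has a local endomorphism ring over the Frobenius kernel. For ${\rm SL}_2$ this is a theorem of Premet; see \cite{BNPS}, where the general question is raised. The final step, tensoring such a module with a Frobenius twist, is a standard device (compare \cite[Lemma 4.1]{Gruber}).

These results fall short of a classification of the decomposable Specht modules. We prove nothing when neither $\lambda$ nor $\lambda'$ is admissible, and (A2) is a strong restriction when $p$ is small.

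\section{Notation and basic results}

We may assume that $F$ is algebraically closed. Modules are finite dimensional left modules, unless stated otherwise.

Let $G=G(c)$ be the quantum general linear group of Dipper and Donkin \cite{DD}, at $q=-1$. It has a diagonal torus, a lower triangular Borel subgroup $B$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. We identify a weight with the corresponding one-dimensional $B$-module. The natural module is $E$. The simple, Weyl and induced modules are $L(\pi)$, $\Delta(\pi)$ and $\nabla(\pi)=\ind_B^G\pi$. A bar indicates the corresponding object for the classical group $\bG={\rm GL}_c$. The Frobenius morphisms $G\rightarrow\bG$ and $B\rightarrow\bB$ have kernels $G_1$ and $B_1$.

We use the following facts from \cite{DonkinStd} and \cite{Donkin}; for $p=2$ and for $\bG$ see also \cite{Jantzen}.
\begin{itemize}
\item Kempf's vanishing theorem and the tensor identity hold. Hence, for dominant $\beta$, all $j$ and all $G$-modules $X,Y$,
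\begin{equation}\label{E:Kempf}
\Ext^j_G(X,\nabla(\beta)\otimes Y)\cong\Ext^j_B(X,\beta\otimes Y).
\end{equation}
Also $\Ext^j_G(\Delta(\pi),\nabla(\beta))=0$, unless $j=0$ and $\pi=\beta$. The $B$-module $\Delta(\pi)$ is generated by its highest weight vector.
\item Tensor products of induced modules have good filtrations. The multiplicity of $\nabla(\beta)$ in $\Lambda^\alpha E=\Lambda^{\alpha_1}E\otimes\Lambda^{\alpha_2}E\otimes\cdots$ is the Kostka number $K_{\beta'\alpha}$. For a partition $\pi$, the module $\nabla(\pi)$ is a quotient of $E^{\otimes|\pi|}$.
\item If $\tau$ is $2$-restricted then $L(\tau+2\eta)\cong L(\tau)\otimes\bar L(\eta)\tw$, and these $L(\tau)$ restrict to the simple $G_1$-modules.
\item If $L(\pi)$ and $L(\beta)$ lie in the same block, then the sequences $(\pi_j-j)$ and $(\beta_j-j)$ have the same number of odd terms (see also \cite{Cox}).
\end{itemize}

Until the end of Section \ref{S:inverse} we take $c\geq d$ and write $H=H_d$. Let $A$ be the bialgebra generated by the coordinate functions $c_{ij}$ of $G$, and let $A_d$ be its part of degree $d$. The $q$-Schur algebra is $S=A_d^*$, with weight idempotents $\xi_\alpha$. Put $e=\xi_{(1^d)}$, so that $eSe=H$ and $\End_H(eS)=S$. The Schur functor $f(X)=eX$ has left adjoint $g(M)=Se\otimes_HM$. We have $f\nabla(\pi)\cong S^\pi$, $f\Delta(\pi)\cong(S^\pi)^*$ and $eS\xi_\alpha\cong M^\alpha$, and $f$ turns tensor products into induction products \cite[Chapters 2 and 4]{Donkin}.

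Tensor space is self-dual, so $(Se)^*\cong eS$ as bimodules and $g(M)^*\cong\Hom_H(M,eS)$. As $\Hom_H(eX,eS)\cong\Hom_S(X,S)$, it follows that
\begin{equation}\label{E:g}
(\xi_\alpha\,g(M))^*\cong\Hom_H(M,M^\alpha),\qquad gf(X)\cong A_d\otimes_SX.
\end{equation}
Let $\xi$ be the sum of those $\xi_\alpha$ with $\alpha_j=0$ for all $j>N$. We use the same symbol in every degree, and also for $\bG$. Multiplication by $\xi$ is the truncation functor from $G(c)$ to $G(N)$. It is exact, and it respects tensor products, Frobenius twists and induced modules. We define $g_N(M):=\xi\,g(M)$.

\begin{Lemma}\label{L:transpose}
For every partition $\lambda$ of $d$ we have $S^\lambda\cong f\Delta(\lambda')$.
\begin{proof}
Let $\#$ be the automorphism $T_i\mapsto q-1-T_i$ of $H$. It is standard that $(S^{\lambda'})^*$ is the twist of $S^\lambda$ by $\#$. So it is enough to see that $S^\lambda$ is isomorphic to its own twist.

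Let $x_\alpha$ and $y_\alpha$ be the symmetrizer and antisymmetrizer of a Young subalgebra. Then $S^\lambda$ is the left ideal generated by the one-dimensional space $y_{\lambda'}Hx_\lambda$ \cite[Section 4]{DJ}. The map $\#$ interchanges $x_\alpha$ and $y_\alpha$ up to non-zero scalars, and $x_\alpha=y_\alpha$ because $q=-1$. So $\#$ preserves this left ideal.
\end{proof}
\end{Lemma}

From here to the end of Section \ref{S:inverse}, $\lambda$ is a fixed admissible partition of $d$. By \eqref{E:sigma}, the partition $\sigma'$ is $2$-restricted, and
\begin{equation}\label{E:columns}
\sigma'_j=N-j+\epsilon\quad(1\leq j\leq n),\qquad\sigma'_j=\lambda'_j\quad(j>n).
\end{equation}

\begin{Lemma}\label{L:embed}
The module $S^\lambda$ embeds in $M^\alpha$, for some composition $\alpha$ with $N$ parts.
\begin{proof}
Put $\mu=(\lambda_1,\ldots,\lambda_m)$ and $\nu=(\lambda_{m+1},\lambda_{m+2},\ldots)'$. Then $\lambda'=\mu'+\nu$, and $\nu$ has $n$ distinct parts, with beta-numbers $\nu_j+n-j=2(\delta_j+n-j)+\epsilon$. So in each column of $[\nu]$ either all hook lengths are odd, or they are twice the hook lengths in a column of $[\delta]$. By (A2) and \cite[Theorem 4.15]{JM}, the module $S^\nu$ is irreducible, and hence self-dual.

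Thus $f\Delta(\nu)\cong S^\nu\subseteq M^\nu$. Also $f\Delta(\mu')\cong S^\mu\subseteq M^\mu$, by Lemma \ref{L:transpose}. The module $\Delta(\mu')\otimes\Delta(\nu)$ has a Weyl filtration and highest weight $\lambda'$, so it contains $\Delta(\lambda')$. Applying $f$, we can take $\alpha$ to be the concatenation of $\mu$ and $\nu$.
\end{proof}
\end{Lemma}

\section{Homomorphisms into Frobenius twists}

We begin with a known consequence of the rank one theory. The statement and its proof apply to $\bG$ as well as to $G$.

\begin{Lemma}\label{L:Borel}
Let $\pi$ be a dominant weight and let $Y$ be a $B$-module. If $\Ext^1_B(\Delta(\pi),Y)\ne0$, then $Y$ has a weight $\pi-r\alpha_i$ with $r>\pi_i-\pi_{i+1}$.
\begin{proof}
We may assume that $Y$ is a single weight $\zeta$. By \eqref{E:Kempf}, $\zeta$ is not dominant. Choose $i$ with $\zeta_i<\zeta_{i+1}$, and let $P_i\supseteq B$ be the corresponding minimal parabolic subgroup. Then $\ind_B^{P_i}\zeta=0$, and the weights of $R^1\ind_B^{P_i}\zeta$ are the $\zeta+r\alpha_i$ with $0<r<\zeta_{i+1}-\zeta_i$ \cite[Section 3]{DonkinStd}. The spectral sequence for induction gives
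$$
\Ext^1_B(\Delta(\pi),\zeta)\cong\Hom_{P_i}(\Delta(\pi),R^1\ind_B^{P_i}\zeta).
$$
As $\Delta(\pi)$ is generated by its highest weight vector, $\pi=\zeta+r\alpha_i$ for one of these $r$. Then $r<\zeta_{i+1}-\zeta_i=2r-(\pi_i-\pi_{i+1})$, as required.
\end{proof}
\end{Lemma}

In the next three lemmas $Z$ is a polynomial $\bG$-module, $\beta$ is a partition with $\beta_1\leq N$, and $\eta$ is any partition with at most $c$ parts.

\begin{Lemma}\label{L:parity}
If $\beta\equiv\sigma'$ modulo $2$, entry by entry, then $\beta=\sigma'$. In particular
$$
\Hom_G(\Delta(\sigma'+2\eta),\nabla(\beta)\otimes Z\tw)=0,\quad\mbox{unless $\beta=\sigma'$.}
$$
\begin{proof}
Write $\beta=\sigma'+2\gamma$. As $\sigma'$ is $2$-restricted, $\gamma$ is a partition. As $\beta_1\leq N\leq\sigma'_1+1$, we have $\gamma_1=0$. This proves the first statement.

By \eqref{E:Kempf}, a non-zero homomorphism gives a non-zero $B$-homomorphism from $\Delta(\sigma'+2\eta)$ to $\beta\otimes Z\tw$. So $\sigma'+2\eta$ is a weight of $\beta\otimes Z\tw$, whence $\beta\equiv\sigma'$.
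\end{proof}
\end{Lemma}

\begin{Lemma}\label{L:bound}
$\dim\Hom_G(\Delta(\sigma'+2\eta),\nabla(\sigma')\otimes Z\tw)\leq\dim\Hom_{\bG}(\bD(\eta),Z)$.
\begin{proof}
Put $\pi=\sigma'+2\eta$. By \eqref{E:Kempf} we must bound the space of $B$-homomorphisms $\Delta(\pi)\rightarrow\sigma'\otimes Z\tw$. Such a map is determined by the image $1\otimes z$ of the highest weight vector, and $z$ has weight $\eta$. Its image is $\sigma'\otimes Y\tw$, where $Y$ is the $\bB$-submodule of $Z$ generated by $z$.

If $r>\eta_i-\eta_{i+1}$ then $2r>\pi_i-\pi_{i+1}$, so $\pi-2r\alpha_i$ is not a weight of $\Delta(\pi)$. Hence $\eta-r\alpha_i$ is not a weight of $Y$. Suppose that $z\ne0$, and let $Y'$ be the kernel of the projection $Y\rightarrow\eta$. Lemma \ref{L:Borel} gives $\Ext^1_{\bB}(\bD(\eta),Y')=0$. So the projection $\bD(\eta)\rightarrow\eta$ lifts to a $\bB$-homomorphism $\bD(\eta)\rightarrow Y$ that sends a highest weight vector to $z$. Any $\bB$-homomorphism between $\bG$-modules is a $\bG$-homomorphism. The bound follows.
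\end{proof}
\end{Lemma}

\begin{Lemma}\label{L:Ext}
If $|\beta|>|\sigma|$ then $\Ext^1_G(\Delta(\lambda'),\nabla(\beta)\otimes Z\tw)=0$.
\begin{proof}
Suppose not. By \eqref{E:Kempf} and Lemma \ref{L:Borel} there is a weight $\zeta$ of $Z$ with
\begin{equation}\label{E:weight}
\beta+2\zeta=\lambda'-r\alpha_i,\qquad r>\lambda'_i-\lambda'_{i+1},
\end{equation}
for some $i$ and $r$. The entries of $\zeta$ are non-negative. If $r$ is even then $\beta=\sigma'$, by Lemma \ref{L:parity}. So $r$ is odd, and $\beta_j\not\equiv\lambda'_j$ modulo $2$ exactly when $j\in\{i,i+1\}$.

By the tensor product theorem, the highest weight of each composition factor of $\nabla(\beta)\otimes Z\tw$ is congruent modulo $2$ to that of a composition factor of $\nabla(\beta)$. One of the former lies in the block of $L(\lambda')$. So $(\beta_j-j)$ and $(\lambda'_j-j)$ have equally many odd terms. This forces $\lambda'_i-\lambda'_{i+1}$ to be even. But this number is the multiplicity of $i$ in $\lambda$. So $i\geq n$, by (A1).

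We claim that $\beta_j\leq\sigma'_j$ for all $j$, which contradicts $|\beta|>|\sigma|$.

Suppose first that $j\leq n$ and $j<i$. Then $\beta_j\equiv\sigma'_j$, so it is enough to show that $\beta_j\leq\sigma'_j+1$. For $j=1$ this holds because $\beta_1\leq N$. For $j>1$, induction and \eqref{E:columns} give $\beta_j\leq\beta_{j-1}\leq\sigma'_{j-1}=\sigma'_j+1$.

Next, \eqref{E:weight} and $i+1>n$ give
$$
\beta_{i+1}\leq\beta_i\leq\lambda'_i-r<\lambda'_{i+1}=\sigma'_{i+1}\leq\sigma'_i.
$$
This deals with $j=i$ and $j=i+1$. Every remaining $j$ exceeds $n$, and then $\beta_j\leq\lambda'_j=\sigma'_j$, by \eqref{E:weight} again.
\end{proof}
\end{Lemma}

\section{The inverse Schur functor}\label{S:inverse}

By Lemma \ref{L:transpose} and \eqref{E:g}, our task is to compute
$$
g_N(S^\lambda)\cong\xi A_d\otimes_S\Delta(\lambda').
$$
We do this by filtering $A$. The elements $c_{ij}^2$ are central in $A$, and they generate a sub-bialgebra isomorphic to the classical bialgebra $\bA$. Moreover $A$ is free over $\bA$, with basis the ordered square-free monomials in the $c_{ij}$ \cite[Sections 1.1 and 1.3]{DD}. Let $I$ be the ideal of $A$ generated by the $c_{ij}^2$, and put $Q=A/I$. Multiplication in $A$ gives an isomorphism of bimodules
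$$
R_k:=\xi(I^k/I^{k+1})_d\;\cong\;\xi Q_{d-2k}\otimes(\xi\bA_k)\tw.
$$

The right module $\xi_\alpha A_{|\alpha|}$ is a tensor product of symmetric powers. At $q=-1$, the quotient of a symmetric algebra by the squares of its generators is the exterior algebra. So $(\xi_\alpha Q_{|\alpha|})^*\cong\Lambda^\alpha E$. If $\alpha$ has at most $N$ parts then no weight of $\Lambda^\alpha E$ has an entry greater than $N$. We conclude that the left module $R_k^*$ has a filtration with factors
\begin{equation}\label{E:factors}
\nabla(\beta)\otimes Z_k\tw,\qquad|\beta|=d-2k,\quad\beta_1\leq N,\quad Z_k:=(\xi\bA_k)^*.
\end{equation}
For a right $S$-module $R$, the dual of $\Tor_j^S(R,X)$ is $\Ext^j_S(X,R^*)$. This allows us to apply the results of the previous section.

\begin{Lemma}\label{L:two}
There are isomorphisms
$$
\xi Q_{|\sigma|}\otimes\Delta(\sigma')\cong\nabla(\sigma),\qquad
\xi\bA_{|\delta|}\otimes\bD(\delta)\cong\bn(\delta)
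$$
of modules for $G(N)$ and ${\rm GL}_N$ respectively, where each tensor product is taken over the relevant Schur algebra.
\begin{proof}
Use the filtration above in degree $|\sigma|$. By Lemma \ref{L:parity}, with $\eta=0$, each layer with $k>0$ is annihilated by $-\otimes\Delta(\sigma')$. So $\xi Q_{|\sigma|}\otimes\Delta(\sigma')\cong g_N(S^\sigma)$. The $\alpha$-weight space of this module has dimension
$$
\dim\Hom_G(\Delta(\sigma'),\Lambda^\alpha E)=K_{\sigma\alpha}.
$$
So the module has the same dimension as $\xi\nabla(\sigma)$. The counit $gf\nabla(\sigma)\rightarrow\nabla(\sigma)$ is onto, as $\nabla(\sigma)$ is a quotient of tensor space. This gives the first isomorphism.

The second is clear if $p=0$. If $p>0$, then (A2) implies that $\delta$ is $p$-regular and that the Specht module $\bar S^\delta$ of $F\Sigma_{|\delta|}$ is irreducible \cite{JamesMurphy}. So $\bar f\bD(\delta)\cong\bar S^\delta\cong\bar f\bn(\delta)$. By the classical form of \eqref{E:g}, $\bA_{|\delta|}\otimes\bD(\delta)\cong\bar g\bar f\bn(\delta)$, and this maps onto $\bn(\delta)$. Its $\alpha$-weight space has dimension $\dim\Hom(\bar S^\delta,\bar M^\alpha)$, which is $K_{\delta\alpha}$ by \cite[13.13]{James}. So the map is an isomorphism.
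\end{proof}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:twist}]
Write $\Delta=\Delta(\lambda')$ and $t=|\delta|$, so that $d-2t=|\sigma|$. By \eqref{E:factors} and Lemmas \ref{L:parity} and \ref{L:Ext},
$$
R_k\otimes_S\Delta=0\quad(k\ne t),\qquad\Tor_1^S(R_k,\Delta)=0\quad(k<t).
$$
So both $\Tor_0(-,\Delta)$ and $\Tor_1(-,\Delta)$ vanish on $\xi(A/I^t)_d$, and $\xi(I^{t+1})_d\otimes_S\Delta=0$. Hence
$$
g_N(S^\lambda)\;\cong\;\xi(I^t)_d\otimes_S\Delta\;\cong\;R_t\otimes_S\Delta.
$$

There is a homomorphism $\theta:\Delta\rightarrow\Delta(\sigma')\otimes\bD(\delta)\tw$ that sends a highest weight vector to the tensor product of highest weight vectors. It induces a $G(N)$-homomorphism
\begin{equation}\label{E:compare}
R_t\otimes_S\Delta\longrightarrow
\big(\xi Q_{|\sigma|}\otimes\Delta(\sigma')\big)\otimes\big(\xi\bA_t\otimes\bD(\delta)\big)\tw.
\end{equation}
Put $W=(\xi Q_{|\sigma|})^*$. The dual of \eqref{E:compare} is the map
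$$
\Hom_G(\Delta(\sigma'),W)\otimes\Hom_{\bG}(\bD(\delta),Z_t)\longrightarrow\Hom_G(\Delta,W\otimes Z_t\tw)
$$
that sends $\phi\otimes\psi$ to $(\phi\otimes\psi\tw)\circ\theta$. It is injective, since a homomorphism from a Weyl module is determined by its value on a highest weight vector.

Now $W$ has a good filtration in which $\nabla(\sigma')$ occurs $\dim\Hom_G(\Delta(\sigma'),W)$ times. So by Lemmas \ref{L:parity} and \ref{L:bound}, the dimension of the right hand side is at most that of the left hand side. Thus \eqref{E:compare} is an isomorphism. Lemma \ref{L:two} now gives the formula for $g_N(S^\lambda)$.

Finally, let $Y$ be a non-zero submodule of $S^\lambda$. By Lemma \ref{L:embed}, $\Hom_H(Y,M^\alpha)\ne0$ for some $\alpha$ with $N$ parts. So $g_N(Y)\ne0$, by \eqref{E:g}.
\end{proof}

\section{Endomorphism rings over the Frobenius kernel}\label{S:kernel}

From now on $G=G(N)$. Throughout this section $\sigma$ is any partition with at most $N$ parts such that $\sigma_i-\sigma_{i+1}$ is even and positive, for a fixed $i<N$. Write $\sigma=\tau+2\gamma$, with $\tau$ a $2$-restricted partition. Then $\tau_i=\tau_{i+1}$, and $\gamma-\omega_i$ is a partition.

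For $G$-modules $X$ and $Y$, the space $\Hom_{G_1}(X,Y)$ is a $\bG$-module, and composition is $\bG$-equivariant. There is an isomorphism of $\bG$-modules
\begin{equation}\label{E:ind}
\Hom_{G_1}(X,\nabla(\sigma))\cong\ind_{\bB}^{\bG}\Hom_{B_1}(X,\sigma),
\end{equation}
natural in $X$. Indeed, both sides represent the functor $Z\mapsto\Hom_B(Z\tw\otimes X,\sigma)$.

If $X$ is simple with $2$-restricted highest weight, then $\Hom_{B_1}(X,\sigma)$ is $\gamma$ when $X=L(\tau)$, and is zero otherwise. So
$$
\Hom_{G_1}(L(\tau),\nabla(\sigma))\cong\bn(\gamma),
$$
and the $G_1$-socle of $\nabla(\sigma)$ is $L(\tau)\otimes\bn(\gamma)\tw$. Each $G_1$-endomorphism of $\nabla(\sigma)$ therefore induces a linear operator on $\bn(\gamma)$. Let $\mathcal R$ be the algebra of all these operators. It is a $\bG$-submodule of $\End_F\bn(\gamma)$, and we shall prove that $\mathcal R=F$.

For $J\subseteq\{1,\ldots,N\}$, let $p_J$ be the minor of a generic $N\times N$ matrix with rows $1,\ldots,|J|$ and columns $J$. We realize $\bn(\gamma)$ as the span of the products $p_{J_1}p_{J_2}\cdots$ with $|J_k|=\gamma'_k$ for all $k$. In particular $\Lambda:=\bn(\omega_i)$ has basis $\{p_J\mid|J|=i\}$, and there is a multiplication map $\Lambda\otimes\bn(\gamma-\omega_i)\rightarrow\bn(\gamma)$.

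\begin{Lemma}\label{L:linear}
Let $r\in\mathcal R$ and $u\in\bn(\gamma-\omega_i)$. Then there exists $u'\in\bn(\gamma-\omega_i)$ such that $r(xu)=xu'$ for all $x\in\Lambda$.
\begin{proof}
Put $\pi=\tau+2\omega_i$. The $G_1$-socle of $\nabla(\pi)$ is $L(\tau)\otimes\Lambda\tw$. Restriction to this socle is a $\bB$-homomorphism
$$
\Hom_{B_1}(\nabla(\pi),\sigma)\longrightarrow\Hom_{B_1}(L(\tau)\otimes\Lambda\tw,\sigma)\cong\Lambda^*\otimes\gamma.
$$
The projection $\nabla(\pi)\rightarrow\pi$ spans a submodule of weight $\gamma-\omega_i$ on the left. This maps isomorphically onto the $\bB$-socle on the right. We claim that this socle is the whole image.

Every larger $\bB$-submodule of $\Lambda^*\otimes\gamma$ has the weight $\gamma-\omega_i+\alpha_i$. So if the claim is false, there is a non-zero $B_1$-homomorphism $\phi:\nabla(\pi)\rightarrow\sigma$ that vanishes on every weight space except that of weight $\pi-2\alpha_i$. Now $\pi_i-\pi_{i+1}=2$. So, as a module for the rank one Levi subgroup of $\alpha_i$, the sum of the weight spaces of weights $\pi$, $\pi-\alpha_i$, $\pi-2\alpha_i$ is the symmetric square of the natural module, tensored with a one-dimensional module. Denote its basis by $e_1^2$, $e_1e_2$, $e_2^2$. The Borel subgroup coacts on the symmetric square by
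$$
e_1e_2\longmapsto e_1e_2\otimes c_{11}c_{22}+e_2^2\otimes c_{21}c_{22},
$$
and $c_{21}c_{22}$ is non-zero on the Frobenius kernel. So $\phi(e_1e_2)=0$ forces $\phi(e_2^2)=0$. This proves the claim.

Induce to $\bG$ and use \eqref{E:ind}. We find that the image of
$$
\Hom_{G_1}(\nabla(\pi),\nabla(\sigma))\longrightarrow\Hom_F(\Lambda,\bn(\gamma))
$$
is a copy of $\bn(\gamma-\omega_i)$. Up to scalars, multiplication is the only $\bG$-homomorphism $\Lambda\otimes\bn(\gamma-\omega_i)\rightarrow\bn(\gamma)$. So this image consists precisely of the maps $x\mapsto xu$, for $u\in\bn(\gamma-\omega_i)$. It is visibly closed under composition with $\mathcal R$.
\end{proof}
\end{Lemma}

Define the {\em level} of a weight $\zeta$ to be $\zeta_1+\cdots+\zeta_i$. Let $K$ be the sum of the weight spaces of $\bn(\gamma)$ whose level is less than that of $\gamma$. It is a proper $\bB$-submodule. Put $J_0=\{1,\ldots,i\}$.

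\begin{Lemma}\label{L:K}
$K=\sum p_J\,\bn(\gamma-\omega_i)$, summed over all $J\ne J_0$ with $|J|=i$. In particular $\mathcal RK\subseteq K$.
\begin{proof}
The right hand side is clearly contained in $K$. Conversely, $K$ is spanned by those products of minors in which some factor $p_J$ satisfies $J\not\subseteq J_0$ and $J\not\supseteq J_0$. Each product has a factor of size $i$, and we may assume that this factor is $p_{J_0}$.

We apply Sylvester's identity \cite[8.1, Lemma 2]{Fulton} to $p_{J_0}p_J$. If $|J|\leq i$, exchange a fixed element of $J\setminus J_0$ with each element of $J_0$ in turn. If $|J|>i$, exchange all of $J_0$ with each $i$-subset of $J$ in turn. In both cases we get a linear combination of products $p_{J_1}p_{J_2}$ with $|J_1|=i$, $J_1\ne J_0$ and $|J_2|=|J|$. This proves the equality. The last statement follows from Lemma \ref{L:linear}.
\end{proof}
\end{Lemma}

\begin{Theorem}\label{T:local}
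Every $G_1$-endomorphism of $\nabla(\sigma)$ acts as a scalar on the $G_1$-socle.
\begin{proof}
Lemma \ref{L:K} gives a $\bB$-homomorphism $\mathcal R\rightarrow\End_F(\bn(\gamma)/K)$, and hence a $\bG$-homomorphism
$$
\mathcal R\longrightarrow\ind_{\bB}^{\bG}\End_F(\bn(\gamma)/K).
$$
If $r$ lies in its kernel, then the image of $r$ is contained in every $\bG$-translate of $K$. These translates intersect in zero, because $K$ does not contain the simple socle of $\bn(\gamma)$. So the map is injective.

Each weight $\zeta$ of $\End_F(\bn(\gamma)/K)$ has level zero and satisfies $\zeta_1+\cdots+\zeta_N=0$. The only dominant weight with both properties is $0$. By left exactness of induction, all composition factors of $\mathcal R$ are trivial. So every torus of $\bG$ acts trivially on $\mathcal R$, and hence so does $\bG$. Thus $\mathcal R\subseteq\End_{\bG}\bn(\gamma)=F$.
\end{proof}
\end{Theorem}

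\section{Indecomposable Specht modules}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that some $\sigma_i-\sigma_{i+1}$ is even. It is positive, by \eqref{E:sigma}. By Theorem \ref{T:twist}, a non-trivial decomposition of $S^\lambda$ would give a non-trivial decomposition of
$$
X=\nabla(\sigma)\otimes\bn(\delta)\tw.
$$
So it suffices to show that every $\phi\in\End_G(X)$ is the sum of a scalar and a nilpotent map.

Let $\mathcal J$ be the ideal of $\End_{G_1}\nabla(\sigma)$ consisting of the maps that annihilate the $G_1$-socle. It is nilpotent, as it lowers the socle series. By Theorem \ref{T:local}, $\End_{G_1}\nabla(\sigma)=F\oplus\mathcal J$. As $G_1$ acts trivially on $\bn(\delta)\tw$, we can write
$$
\phi=1\otimes\psi+\phi',\qquad\psi\in\End_F\bn(\delta),\quad\phi'\in\mathcal J\otimes\End_F\bn(\delta).
$$
On $\Hom_{G_1}(L(\tau),X)=\bn(\gamma)\otimes\bn(\delta)$, the map $\phi$ induces the $\bG$-endomorphism $1\otimes\psi$. So $\psi$ is a $\bG$-endomorphism of $\bn(\delta)$, and hence a scalar. As $\phi'$ is nilpotent, we are done in this case.

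Suppose instead that all $\sigma_i-\sigma_{i+1}$ are odd, for $1\leq i<N$. Then $\sigma_i-i\equiv N+\epsilon$ modulo $2$, for $1\leq i\leq N$. The abacus display of $\lambda$ has beads in the positions $\lambda_i-i$ and gaps in the positions $j-1-\lambda'_j$. The beads in positions at least $n-m$ are those with $i\leq m$, and these positions are all congruent to $N+\epsilon$. The gaps in positions less than $n-m$ are those with $j\leq n$. By \eqref{E:columns}, these positions are all congruent to $N+\epsilon+1$. So the last bead on the runner $N+\epsilon+1$ comes before the first gap on the other runner. Thus $\lambda$ is $2$-quotient separated.
\end{proof}

We illustrate both cases with $p=2$. First let $\lambda=(5,2^2,1^3)$. Then $n=2$, $m=1$, $\sigma=(5,1,0)$ and $\delta=(2,1)$. So $\lambda$ is admissible, and
$$
g_3(S^\lambda)\cong\nabla(5,1,0)\otimes\bn(2,1,0)\tw
$$
has dimension $35\cdot8=280$. Since $\sigma_1-\sigma_2=4$ is even, $S^\lambda$ is indecomposable.

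Now let $\lambda=(4,3,1^2)$, the first example of Dodge and Fayers. Here $n=1$, $m=2$, $\sigma=(4,3,0)$ and $\delta=(1)$, and both differences are odd. We have $\nabla(4,3,0)\cong\nabla(2,1,0)\otimes\bn(1,1,0)\tw$, where $\nabla(2,1,0)$ is the Steinberg module. As $3$ is invertible in $F$,
$$
\bn(1,1,0)\otimes\bn(1,0,0)\cong\bn(2,1,0)\oplus\bn(1,1,1).
$$
Theorem \ref{T:twist} therefore gives
$$
g_3(S^\lambda)\cong\nabla(6,3,0)\oplus\nabla(4,3,2).
$$
This agrees with the decomposition $S^{(4,3,1^2)}\cong S^{(6,3)}\oplus S^{(4,3,2)}$ found in \cite{DF}.

\end{document}
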